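\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Value distribution and the real Jacobian conjecture]{On the value distribution of counterexamples to the real Jacobian conjecture in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14R15; Secondary: 14P10, 57R42.}
\keywords{Real Jacobian conjecture, Pinchuk maps, asymptotic set, omitted values}

\begin{abstract}
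We solve two inverse problems for polynomial maps $F:\R^2\to\R^2$ with nowhere zero Jacobian determinant. First, the sets of asymptotic values of such maps are exactly the finite unions of polynomial curves. We also determine, up to an additive constant, all the functions that count the preimages of points outside this set. Second, we characterize the compact sets that occur as the complement of the image of $F$. Every finite set occurs, and a polygon occurs if and only if it is convex. In both results the Jacobian determinant can be taken to be at least $1$. The proofs rest on a theorem that turns discs immersed in the plane and bounded by polynomial curves into polynomial maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=(p,q):\R^2\to\R^2$ be a \emph{polynomial local diffeomorphism}, that is, a polynomial map whose Jacobian determinant $JF$ has no real zeros. The real Jacobian conjecture predicted that $F$ is injective, and Pinchuk \cite{Pi} disproved it. Two questions came out of his example: how small can a counterexample be, and what can a counterexample look like?

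For the first question, Braun and Or\'efice-Okamoto \cite{BO} proved injectivity when $\deg p\le4$. With Fernandes and Gwo\'zdziewicz they recently showed that the least degree of $p$ in a counterexample is $7$ \cite{BFGO}. This paper is about the second question, for which see also the survey \cite{EH}.

The \emph{asymptotic set} $S_F$ consists of the finite limits of $F$ along sequences tending to infinity. It is also called the non-properness set or the Jelonek set. A proper local diffeomorphism of $\R^2$ is bijective, and so is an injective polynomial map \cite{BBR}. Hence $F$ is a counterexample precisely when $S_F\neq\emptyset$. The \emph{counting function} $N_F(w)=\#F^{-1}(w)$ is locally constant outside $S_F$.

By a \emph{polynomial curve} we mean a non-constant polynomial map $\gamma:\R\to\R^2$, oriented by its parameter. Jelonek \cite{Je} proved that the asymptotic set of any polynomial map of the plane is a finite union of images of polynomial curves. Which of these sets belong to local diffeomorphisms has been known only through examples. For Pinchuk's map, Campbell \cite{Ca} and Gwo\'zdziewicz \cite{Gw} found that $S_F$ is a singular curve, that $N_F=2$ outside it, and that exactly two points are omitted. Fernandes and Jelonek \cite{FJ} gave a surjective counterexample and another one with non-dense image. When $JF$ is constant there are strong restrictions. For instance, Nguyen Van Chau \cite{Ch2} proved that no component of the complex asymptotic set is then isomorphic to a line.

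Our first theorem shows that the condition $JF\ne0$ adds no restriction to Jelonek's. For a polynomial curve $\gamma$ and $w\notin\gamma(\R)$, let $2\pi\ind_\gamma(w)$ be the total increment of $\arg(\gamma(u)-w)$. The function $\ind_\gamma$ is locally constant, and it grows by $1$ each time $w$ crosses $\gamma$ from right to left.

\begin{theorem}\label{main}
Let $S\subset\R^2$ be closed and non-empty, and let $N:\R^2\setminus S\to\Z$. The following are equivalent.
\begin{enumerate}
\item There is a polynomial local diffeomorphism $F$ such that $S_F=S$ and $N_F-N$ is constant.
\item There are polynomial curves $\gamma_1,\dots,\gamma_k$ such that $S=\bigcup_i\gamma_i(\R)$ and $N-2\sum_i\ind_{\gamma_i}$ is constant.
\end{enumerate}
When these conditions hold, $F$ can be chosen surjective and with $JF\ge1$.
\end{theorem}

Thus there are counterexamples whose asymptotic set is a straight line, a half-line, a parabola, or any prescribed arrangement of lines.

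Our second theorem concerns omitted values. To state it we need a definition.

\begin{definition}
Let $\gamma$ be a polynomial curve, $u\in\R$, and let $\epsilon>0$ be small. On each small circle centred at $\gamma(u)$, take the open arc that starts on $\gamma((u,u+\epsilon))$ and runs counterclockwise until it first meets $\gamma((u-\epsilon,u))$. This is the circle minus a point if the two half-branches coincide. The germ at $\gamma(u)$ of the union of these arcs is the \emph{left side} of $\gamma$ at $u$.
\end{definition}

\begin{theorem}\label{images}
Let $K\subset\R^2$ be a compact semialgebraic set and $U=\R^2\setminus K$. Then $U$ is the image of a polynomial local diffeomorphism if and only if $U$ is connected and there is a finite family of polynomial curves such that
\begin{enumerate}
\item all their left sides are contained in $U$;
\item for each non-isolated point $w$ of $K$, the germ of $U$ at $w$ is the union of their left sides at $w$.
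\end{enumerate}
The map can be chosen with $JF\ge1$.
\end{theorem}

\begin{corollary}\label{examples}
The complement of any finite set is the image of a polynomial local diffeomorphism of $\R^2$. The exterior of a simple closed polygon is such an image if and only if the polygon is convex.
\end{corollary}

We do not determine the least additive constant in Theorem \ref{main}, and we do not treat unbounded omitted sets. Our maps have non-constant Jacobian determinant, so they do not decide the Jacobian conjecture in the plane, which remains open after Alp\"oge's counterexample in dimension three (see \cite{Ga}). They do show that the restriction in \cite{Ch2} cannot be deduced, for the real asymptotic set, from the inequality $JF\ge1$.

The idea of the proofs is to add finitely many lines to $\R^2$ and to construct a proper map of the larger surface whose critical points lie on the added lines. We build this map by cutting and pasting, and then make it polynomial without changing it on those lines. Rings of polynomials that extend over an added line appear in the work of Peretz on Pinchuk's example \cite{Pe1} and in that of Wright \cite{Wr}. The pasting of slit planes is classical in the theory of Riemann surfaces.

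Section \ref{sec:membranes} introduces the topological objects, which we call membranes. Section \ref{sec:necessary} proves that the conditions in both theorems are necessary. In Section \ref{sec:surface} we construct the larger surface and control maps near its ends. Section \ref{sec:realization} contains the realization theorem, from which Theorems \ref{main} and \ref{images} are deduced in Sections \ref{sec:main} and \ref{sec:images}. The computation behind Lemma \ref{field} is left to the Appendix.

Throughout, we identify $\R^2$ with $\C$ and write $[\,\cdot\,,\cdot\,]$ for the determinant of two vectors. A \emph{half-branch} is a germ of a semialgebraic arc. We use freely the curve selection lemma, the local conic structure and the \L ojasiewicz inequalities \cite{BCR}.

\section{Sectors and membranes}\label{sec:membranes}

Let $w\in S^2=\C\cup\{\infty\}$, and take polar coordinates $(r,\theta)$ centred at $w$. For $w=\infty$ we use those of $1/z$. Two half-branches at $w$ are graphs $\theta=\theta_0(r)$ and $\theta=\theta_1(r)$ for small $r$. Choose determinations with $\theta_0<\theta_1$. The set
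$$\{(r,\theta)\ |\ 0<r<r_0,\ \theta_0(r)\le\theta\le\theta_1(r)\},$$
with an apex added at $r=0$, has a natural map to $S^2$. The germ of this map at the apex is a \emph{sector} from the first half-branch to the second. Its \emph{width} is $\lim_{r\to0}(\theta_1-\theta_0)$. A sector is determined by its half-branches and its width.

A \emph{sector of a polynomial curve} $\gamma$ at $u$ goes from the outgoing half-branch to the incoming one. If $\gamma-\gamma(u)$ vanishes to order $a$ at $u$, its width is congruent to $a\pi$ modulo $2\pi$. The interior of the \emph{minimal} sector maps injectively onto the left side. The interior of any other sector maps non-injectively onto a punctured neighbourhood of $\gamma(u)$.

\begin{lemma}\label{sector}
Let $B$ be a semialgebraic germ homeomorphic to an oriented closed half-plane at a boundary point $o$. Let $h:B\to S^2$ be continuous and semialgebraic. Suppose that $h$ is an orientation preserving local homeomorphism in the interior, and is non-constant on both boundary half-branches. Then $h$ is a sector, up to a homeomorphism of $B$.
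\end{lemma}

\begin{proof}
The fibre through $o$ is semialgebraic and contains no arc, so $o$ is isolated in it. By the local conic structure relative to $r\circ h$, the small level sets of $r\circ h$ are arcs joining the two boundary half-branches. In the interior of such an arc, a continuous determination of $\theta\circ h$ is locally injective. It is therefore strictly monotone, in the sense given by the orientation. Hence $(r\circ h,\theta\circ h)$ gives a homeomorphism onto a sector.
\end{proof}

\begin{definition}\label{def:membrane}
A \emph{membrane} is a continuous map $h$ from an oriented closed disc $\Delta$ to $S^2$ with the following properties.
\begin{enumerate}
\item The set $h^{-1}(\infty)$ is a finite non-empty subset of $\partial\Delta$, whose points are the \emph{vertices}. Each complementary arc of $\partial\Delta$ is identified with $\R$, following the boundary orientation, so that $h$ restricts to a polynomial curve. These curves are the \emph{edges}.
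\item At each point of $\partial\Delta$ the germ of $h$ is a sector, up to a homeomorphism. It is minimal at all but finitely many points.
\item In the interior, $h$ is an orientation preserving local homeomorphism, except possibly at one point where it is topologically $z\mapsto z^2$. If this point is present, $h$ is \emph{branched}.
\end{enumerate}
We write $N_h(w)$ for the number of interior preimages of $w\in\R^2$, a branch point being counted twice.
\end{definition}

\begin{lemma}\label{collar}
Let $h$ and $h'$ be defined near the boundaries of two discs and satisfy (1) and (2). Suppose they have the same edges, in the same cyclic order, and the same sectors at corresponding boundary points. Then $h=h'\circ\psi$ for a homeomorphism $\psi$ between neighbourhoods of the boundaries. If both maps are membranes, then $N_h=N_{h'}$ on all of $\R^2$.
\end{lemma}

\begin{proof}
At corresponding boundary points there is a unique germ of homeomorphism that commutes with the maps and respects the identification of the boundaries. By uniqueness these germs fit together into a local homeomorphism $\psi$. It is injective on the compact boundary, hence near it.

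Given $w$, condition (2) shows that $w$ has no interior preimage close to the boundary. So $N_h(w)$ is the winding number around $w$ of the image of a Jordan curve running close to the boundary. The same holds for $h'$, and the last assertion follows.
\end{proof}

When $w$ lies on no edge, this winding number can be computed along the edges and across the sectors at the vertices. We obtain
\begin{equation}\label{count}
N_h(w)=\sum_{\text{edges }\gamma}\ind_\gamma(w)+\frac1{2\pi}\sum_{\text{vertices}}\text{width}.
\end{equation}

\section{The necessary conditions}\label{sec:necessary}

Let $F=(p,q)$ be a polynomial local diffeomorphism. We describe its asymptotic values by Puiseux expansions, as Peretz \cite{Pe2} and Nguyen Van Chau \cite{Ch1} do, and we keep track of the sides. After a linear change in the source, $JF>0$ and $p$ contains the monomial $y^{\deg p}$. Then a half-branch at infinity on which $F$ is bounded has the form $(\varepsilon X,y(X))$, $X\to+\infty$, where $\varepsilon=\pm1$ and $y(X)$ is a Puiseux series.

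A \emph{tract} is a triple $T=(\varepsilon,\psi,r)$, where $\varepsilon=\pm1$, $r\in\mathbb Q$ and $\psi(X)$ is a finite real combination of powers of $X$ with rational exponents greater than $r$, such that
$$\gamma_T(\xi)=\lim_{X\to+\infty}F\big(\varepsilon X,\psi(X)+\varepsilon\xi X^r\big)$$
exists for all $\xi$ and is not constant. Let $m$ be the least common denominator of $r$ and the exponents of $\psi$. Substituting $X=\tau^{-m}$, we get a map
$$\Phi_T(\xi,\tau)=\big(\varepsilon\tau^{-m},\ \psi(\tau^{-m})+\varepsilon\xi\tau^{-mr}\big)$$
given by Laurent polynomials. It is an orientation preserving embedding of $\{\tau>0\}$, and $F\circ\Phi_T$ is a polynomial map equal to $\gamma_T$ on $\tau=0$.

By Lemma \ref{sector}, the restriction of $F\circ\Phi_T$ to $\tau\ge0$ defines a sector of $\gamma_T$ at every $\xi$. The parameters at which this sector is not minimal form a discrete semialgebraic set, hence a finite one. We say that a half-branch \emph{belongs} to $T$ if it is the image under $\Phi_T$ of a half-branch in $\tau>0$ ending at a point of $\tau=0$.

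\begin{lemma}\label{tracts}
Every half-branch at infinity on which $F$ is bounded belongs to exactly one tract. There are finitely many tracts, and $S_F=\bigcup_T\gamma_T(\R)$.
\end{lemma}

\begin{proof}
Consider the expansion
$$F\big(\varepsilon X,y(X)+\varepsilon\xi X^r\big)=\sum_j\frac{(\varepsilon\xi)^j}{j!}X^{jr}\,\partial_y^jF(\varepsilon X,y(X)).$$
There is exactly one $r$ for which all the coefficients with $j\ge1$ are bounded and at least one does not tend to zero. This $r$ is rational. Together with the part of $y(X)$ having exponents greater than $r$, it gives the unique tract. The formula for $S_F$ follows by curve selection.

Given finitely many tracts and a large $R$, each polynomial $|\gamma_T|^2-R^2$ has a simple real zero. By the implicit function theorem, each of these tracts contains a half-branch at infinity of the curve $|F|^2=R^2$. There are at most $4\deg F$ such half-branches, which bounds the number of tracts.
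\end{proof}

\begin{proposition}\label{necessity}
In Theorem \ref{main}, (1) implies (2). The conditions of Theorem \ref{images} are necessary.
\end{proposition}

\begin{proof}
All but finitely many points $w\in S_F$ are smooth points of $S_F$ over which all parameters of the curves $\gamma_T$ are regular and have minimal sectors. Take a short segment through such a point, transversal to $S_F$. Each lift of one of its halves either tends to a point of $F^{-1}(w)$ or belongs to a tract. A point of $F^{-1}(w)$ accounts for one lift of each half. A pair $(T,\xi)$ with $\gamma_T(\xi)=w$ accounts for one lift of the half on its left and none of the other. Therefore $N_F-\sum_T\ind_{\gamma_T}$ does not jump at $w$, and so it is constant.

Replacing $\tau$ by $-\tau$ defines an involution $T\mapsto T'$ on the tracts, with $\Phi_T(\xi,-\tau)=\Phi_{T'}(\pm\xi,\tau)$. Hence $\gamma_{T'}$ is $\gamma_T$ or its reverse. If $T'=T$, then $m$ is even and $\psi(\tau^{-m})$ is even in $\tau$. By the minimality of $m$, the integer $mr$ is then odd, so $\gamma_T(-\xi)=\gamma_T(\xi)$ and $\ind_{\gamma_T}=0$.

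From each pair $T\ne T'$ with $\gamma_T=\gamma_{T'}$ keep one curve, and keep the curves of all the other tracts. The indices of the latter add up to zero. The resulting list thus satisfies $2\sum_i\ind_{\gamma_i}=\sum_T\ind_{\gamma_T}$, which proves the first assertion.

Now let $U=F(\R^2)$, which is connected, and take the curves $\gamma_T$. The interiors of their sectors map into $U$, so their left sides lie in $U$. Let $w$ be a non-isolated point of $K$. All the sectors at $w$ are minimal, since no punctured neighbourhood of $w$ lies in $U$. A half-branch in $U$ ending at $w$ has a semialgebraic lift, and this lift tends to infinity because $w\notin U$. It belongs to a tract, so the given half-branch lies in one of the left sides at $w$. By curve selection these left sides cover the germ of $U$.
\end{proof}

\section{A surface containing the plane}\label{sec:surface}

\subsection{The surface}
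Fix an odd integer $k\ge1$ and put
$$f(s)=\prod_{i=1}^k(s-i),\qquad g(s)=s^2f(s),\qquad \varepsilon_i=\operatorname{sign}g'(i)=(-1)^{k-i}.$$
On $\R^2$ consider the polynomials
$$s=xy,\quad v=xf(s),\quad c=x^2f(s),\quad \eta=y^2,\quad e=\eta+f(s)^2,\quad \rho=c^2+\eta^2.$$
They satisfy $cy^2=g(s)$ and $sv=cy$. Where $s$ is close to $i\in\{1,\dots,k\}$, these equations give $s$ and $v$ as analytic semialgebraic functions of $(c,y)$, and $x=s/y$. We use $(t,y)$, with $t=\varepsilon_ic$, as a chart there, and we add to $\R^2$ the line $D_i=\{y=0\}$ of this chart. Let $Y=\R^2\cup D$ be the resulting surface, where $D=D_1\cup\dots\cup D_k$.

The map $(y,s,v,c):Y\to\R^4$ is an injective immersion. Indeed, $x=s/y$ when $y\neq0$, and $x=v/f(s)$ when $s$ is near $0$. The function $\rho$ is proper on $Y$. To see this, take a sequence on which $\rho$ is bounded. Then $s$ is bounded too, so we may suppose that $c$, $y$ and $s$ converge. If $y$ does not tend to $0$, then $x$ converges. Otherwise $s$ tends to a root of $g$, and either $x^2=c/f(s)$ is bounded or the sequence converges to a point of $D$.

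Thus $Y$ is a closed semialgebraic submanifold of $\R^4$. In particular, for $R\ge2$, a positive continuous semialgebraic function on $\{\rho\ge R\}$ lies between $\rho^{-L}$ and $\rho^L$ for some $L$. The function $e$ vanishes exactly on $D$, and in the charts it is $y^2(1+O(y^2))$.

Write $\{A,B\}=A_xB_y-A_yB_x$, and $JH=\{H_1,H_2\}$ for a map $H$. In the chart around $D_i$,
\begin{equation}\label{chart}
JH=\frac{|g'(s)|}{y}\,[H_t,H_y].
\end{equation}
If $H=\Gamma(t)+y^2B(t,y)$ with $B$ smooth, then $JH$ extends smoothly over $D_i$, with value
\begin{equation}\label{onD}
JH=2|g'(i)|\,[\Gamma'(t),B(t,0)].
\end{equation}
We always understand $JH$ in this extended sense.

Let $\cA=\R[y,s,v,c]$ and $\cB=\R[c,s]+e\cA$. These are subalgebras of $\R[x,y]$, and $\eta\in\cB$. The brackets of the generators of $\cA$ are
\begin{gather*}
\{s,y\}=y,\qquad\{s,v\}=-v,\qquad\{s,c\}=-2c,\\
\{v,y\}=f+sf',\qquad\{c,y\}=x(2f+sf'),\qquad\{c,v\}=xcf'.
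\end{gather*}
Since $xy$ and $xf$ lie in $\cA$, we have $e\{A,B\}\in\cA$ and $\{e,A\}\in\cA$ for $A,B\in\cA$. It follows that $\{\cB,\cB\}\subset\cA$.

\subsection{The ends}\label{arcs}
Fix a large $R$. We follow the curve $\rho=R$ along the vector field $\{\rho,\cdot\}$, which leaves $\{\rho<R\}$ on the left. We have $c\eta=g(s)$ and $\{\rho,s\}=4(c^2-\eta^2)$. So $s$ ranges over the interval $[s_-,s_+]$ where $|g|\le R/2$, increasing where $|c|>\eta$ and decreasing where $|c|<\eta$. The set $D$ cuts the curve into $2k$ arcs, two for each $i$, exchanged by $(x,y)\mapsto(-x,-y)$.
\begin{itemize}
\item For $i<k$, an \emph{$i$th arc} goes from $D_i$ to $D_{i+1}$. Along it $s$ increases from $i$ to $i+1$, and $y$ keeps its sign.
\item A \emph{$k$th arc} goes from $D_k$ to $D_1$. Along it $s$ increases from $k$ to $s_+$, where $c=\eta$. Then $s$ decreases to $s_-$, where $c=-\eta$, and increases again to $1$. The sign of $y$ changes once, when $s=0$ in the last stage.
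\end{itemize}
Every arc starts at $t=\sqrt R$ and ends at $t=-\sqrt R$.

Cut $Y$ along $D$ and add one point for each of the $2k$ ends. We get a compact surface with interior $\R^2$, hence a closed disc $\Delta_k$. Its boundary runs through the sides $y>0$ of $D_1,\dots,D_k$, and then through their sides $y<0$. By \eqref{chart}, the boundary orientation on each side is that of increasing $t$.

The next lemma is proved in the Appendix.

\begin{lemma}\label{field}
Let $d_1,\dots,d_k$ be positive integers such that
\begin{equation}\label{admissible}
d_k\ge d_1+\dots+d_{k-1}+2.
\end{equation}
There are $n\in\cB^2$ and $\mu\ge1$ with the following properties, where $\Theta=[n,\{\rho,n\}]$.
\begin{enumerate}
\item On $D_i$ we have $n=(0,\beta_it)$, with $\beta_i>0$.
\item For large $\rho$, we have $\Theta\ge\rho$ and $J(en)\ge-\mu e^2\Theta/\rho$.
\item For large $R$, the argument of $n$ increases by $(2d_i-1)\pi$ along each $i$th arc.
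\end{enumerate}
\end{lemma}

Fix such an $n$. For $G\in\cB^2$ define the elements of $\cA$
$$P_G=\{G_1,en_2\}+\{en_1,G_2\},\qquad Q_G=[n,\{\rho,G\}].$$
We say that a number $\lambda\ge1$ \emph{controls} $G$ at a point if, at that point,
$$|JG|,\ |P_G|,\ |Q_G|<\lambda\qquad\text{and}\qquad\max\big(e,\min(P_G,Q_G)\big)>1/\lambda.$$
If $P_G$ and $Q_G$ are positive on $D\cap\{\rho\ge R\}$, with $R\ge2$, then some power of $\rho$ controls $G$ on $\{\rho\ge R\}$.

\begin{lemma}\label{dominate}
Let $\kappa$ be a polynomial in $\rho$. Consider a point at which $\rho\ge2$, the inequalities of Lemma \ref{field}(2) hold, and $\lambda$ controls $G$. If $\kappa\ge4\lambda^3$ and $\rho\kappa'\ge2\mu\kappa$ at this point, then $J(G+\kappa en)>0$ there.
\end{lemma}

\begin{proof}
By the Leibniz rule and Lemma \ref{field},
\begin{align*}
J(G+\kappa en)&=JG+\kappa P_G+\kappa^2J(en)+\kappa'e\,(Q_G+\kappa e\Theta)\\
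&\ge JG+\kappa P_G+\kappa'e\,(Q_G+\kappa e\Theta/2).
\end{align*}
If $P_G$ and $Q_G$ exceed $1/\lambda$, this is greater than $-\lambda+\kappa/\lambda>0$. If $e>1/\lambda$, then $\kappa e\Theta/4\ge\lambda$. The last term is then at least $\kappa\kappa'e^2\Theta/4\ge\kappa^2/(2\lambda^2)\ge2\kappa\lambda$, which exceeds $|JG|+\kappa|P_G|$.
\end{proof}

Call a polynomial curve \emph{normal} if its first component has positive leading coefficient and even degree, greater than the degree of the second component. Both ends of a normal curve have the direction of the positive horizontal axis. Call $G\in\cB^2$ \emph{normal} if each restriction $\Gamma_i(t)=G|_{D_i}$ is normal.

Put $V=e\,c\,g'(s)\,(-n_2,n_1)\in\cB^2$. On $D$ we have $\{\rho,e\}=4cg'$. Together with \eqref{chart}, this gives on $D_i$
\begin{equation}\label{PQ}
P_G=2|g'(i)|\,\beta_i\,t\,\Gamma_{i,1}'(t),\qquad Q_{G+\omega(\rho)V}=Q_G+4\,\omega(\rho)\,(cg')^2|n|^2
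\end{equation}
for any polynomial $\omega$. So for normal $G$ the function $P_G$ is positive on $D$ when $\rho$ is large. Adding a positive multiple of $V$ increases $Q_G$ on $D$, and changes neither $G$ nor $P_G$ there.

\begin{lemma}\label{ends}
Let $G$ be normal, and let $\kappa$ be a polynomial in $\rho$ with positive leading coefficient and sufficiently large degree. Then $H=G+\kappa en$ is proper on $Y$. The increment of $\arg H$ along an $i$th arc of $\rho=R$ tends to $2\pi d_i$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Choose $L\ge1$ such that $|G|\le\rho^L$ and $|n|\ge\rho^{-L}$ for large $\rho$. Where $\kappa e\ge\rho^{3L}$, the vector $H$ tends to infinity and its angle with $n$ tends to zero.

At the other points $e\le\rho^{3L}/\kappa$, so $y$ and $f(s)$ are smaller than any prescribed negative power of $\rho$, provided $\deg\kappa$ is large. These points lie in the charts around $D$, and $|t|\sim\sqrt\rho$. In a chart, each element of $\cB$ differs from its value at $(t,0)$ by at most $y^2$ times a fixed power of $\rho$. Since $\kappa e\le\rho^{3L}$, we get
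$$H_1=\Gamma_{i,1}(t)+o(1),\qquad [H,n]=[G,n]=\beta_i\,t\,\Gamma_{i,1}(t)+o(1).$$
Thus $H$ is proper, and for large $\rho$ it is never a negative multiple of $n$. The angle from $H$ to $n$ therefore stays in $(-\pi,\pi)$. It tends to $\pi/2$ at the start of an arc and to $-\pi/2$ at its end. Now apply Lemma \ref{field}(3).
\end{proof}

\section{Realization of membranes}\label{sec:realization}

\begin{definition}\label{balanced}
A membrane is \emph{balanced} if it satisfies the following conditions.
\begin{enumerate}
\item Its edges are, in cyclic order, $\gamma_1,\dots,\gamma_k,\gamma_1,\dots,\gamma_k$, where $k$ is odd and the $\gamma_i$ are normal.
\item Both vertices that follow a copy of $\gamma_i$ have width $2\pi d_i$, where the $d_i$ are positive integers satisfying \eqref{admissible}.
\item At each parameter of $\gamma_i$, of order $a$, the sectors of the two copies are of one of these types:
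\begin{itemize}
\item[(A)] both are minimal;
\item[(B)] both have width $ma\pi$, with $m\ge3$ odd;
\item[(C)] $a=1$, and the widths are $\pi$ and $3\pi$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{theorem}\label{realization}
Let $h$ be a balanced membrane. There is a polynomial map $F:\R^2\to\R^2$ such that $S_F=\bigcup_i\gamma_i(\R)$ and $N_F=N_h$ on all of $\R^2$. If $h$ is unbranched, then $JF>0$. If $h$ is branched, then $JF>0$ except at one point, which is mapped to the branch value of $h$ and is counted twice in $N_F$.
\end{theorem}

\begin{proof}
We use the surface $Y$ and the field $n$ associated with $k$ and $d_1,\dots,d_k$.

Choose increasing polynomial bijections $\varphi_i$ of $\R$ having local order $m$ over each parameter of type (B), order $7$ over each parameter of type (C), and no other real critical points. A composition of maps $t\mapsto t_0+(t-t_0)^j$, with $j$ odd, does this. Put $\Gamma_i=\gamma_i\circ\varphi_i$, and reparametrize the edges of $h$ accordingly. The $\Gamma_i$ are normal. Call a point of $D_i$ \emph{special} if $\Gamma_i'(t)=0$.

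\smallskip
\emph{Step 1: the map near the ends.} Let $\Lambda_i$ be the Lagrange polynomials with $\Lambda_i(j)=\delta_{ij}$ for $1\le j\le k$, and put
$$G_0=\sum_i\Lambda_i(s)\,\Gamma_i(\varepsilon_ic)+\rho^{\nu_0}V.$$
By \eqref{PQ}, we can choose $\nu_0$ and $R_0\ge2$ so that $P_{G_0}$ and $Q_{G_0}$ are positive on $D\cap\{\rho\ge R_0\}$, and Lemma \ref{field}(2) holds on $\{\rho\ge R_0\}$. Some $\rho^{L_0}$ controls $G_0$ on this set. Let
$$H_0=G_0+\kappa_0en,\qquad \kappa_0=4\rho^{\nu_1},$$
with $\nu_1\ge\max(3L_0,2\mu)$ and large enough for Lemma \ref{ends}. Then $H_0=\Gamma_i$ on $D_i$, and $JH_0>0$ on $\{\rho\ge R_0\}$ by Lemma \ref{dominate}. By Lemmas \ref{sector} and \ref{ends}, the sectors of $H_0$ at the vertices of $\Delta_k$ are those of $h$.

\smallskip
\emph{Step 2: the map near the special points.} At each special point we construct an analytic semialgebraic germ $H=\Gamma_i(t)+O(y^2)$ such that $JH>0$ off the point and the two halves $\pm y\ge0$ give the sectors of $h$. We may change $t$ by an increasing analytic semialgebraic reparametrization, and we place the point at $t=0$. By \eqref{chart}, for a map written in terms of $t$ and $\eta=y^2$, the sign of $JH$ is that of $[H_t,H_\eta]$. Lemma \ref{sector} applies to each half of the following models.

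\emph{Type (B).} Regard $\Gamma_i$ as a complex polynomial and take $H=\Gamma_i(t+\ii\eta)$. Both widths are $ma\pi$.

\emph{Type (C).} We may suppose that $\varphi_i=u+t^7$. Take $H=\gamma_i(u+\zeta)$, where
$$\zeta=t^7-2ty^3+\ii\,y^2(t^2-y).$$
The complex polynomial $\gamma_i$ is locally biholomorphic at $u$, and
$$[\zeta_t,\zeta_y]=y\,(14t^8-21t^6y+8t^2y^3+6y^4).$$
The second factor is positive off the origin, because $14-21z+8z^3+6z^4>0$ for real $z$. Indeed, for $z\le0$ we have $8z^3+6z^4\ge-2$. For $0<z\le2/3$ we have $14-21z\ge0$. For $z\ge2/3$ the polynomial is at least $12z^3-21z+14$, whose minimum on $z\ge0$ is $14-14\sqrt{7/12}>0$. The imaginary part of $\zeta$ vanishes on two half-branches in $y>0$ and on none in $y<0$. So the widths are $3\pi$ and $\pi$, and replacing $y$ by $-y$ exchanges them.

\emph{Type (A), with $a\ge2$.} After a rotation and a translation of the target, we may suppose that $\Gamma_i=(t^a,b(t))$ with $b=O(t^{a+1})$. The minimal sector has width $\pi$ if $a$ is odd, and width $2\pi$ or $0$ if $a$ is even. In the first two cases take, respectively,
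\begin{align*}
H&=(t^a+t\eta^2,\ b+\eta),&[H_t,H_\eta]&=at^{a-1}+\eta^2-2t\eta b',\\
H&=(t^a-\eta^2,\ b+t\eta),&[H_t,H_\eta]&=at^a+2\eta^2+2\eta b'.
\end{align*}
Both determinants are positive in a punctured neighbourhood, since $b'=O(t^a)$. The first component of $H$ vanishes on one, respectively two, half-branches in $\eta>0$, so the widths are $\pi$ and $2\pi$.

In the third case write $b=E(t^2)+tW(t^2)$. Width $0$ means that the incoming half-branch lies above the outgoing one, that is, $W(r)<0$ for small $r>0$. With $r=t^2+\eta$, take
$$H=\big(r^{a/2},\ E(r)+tW(r)\big),\qquad [H_t,H_\eta]=-\tfrac a2\,r^{a/2-1}W(r).$$
The determinant and the first component are positive off the origin, so the width is $0$.

\smallskip
\emph{Step 3: a smooth map on $Y$.} Near the other points of $D_i$ use $\Gamma_i(t+\ii y^2)$, and for large $|t|$ use $H_0$. Join all these models by a partition of unity in $t$, leaving them unchanged near the special points and for large $|t|$. The right side of \eqref{onD} is linear in $B$. We therefore obtain a smooth map $H$ on the union of a neighbourhood of $D$ and a set $\{\rho>R_1\}$, equal to $H_0$ on the latter, with $JH>0$ off the special points. At the non-special points of $D$ this map is a fold, so its sectors there are minimal.

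By Lemma \ref{collar}, $H=h\circ\psi$ near $\partial\Delta_k$. Give the interior of the domain of $h$ the complex structure that makes $h$ holomorphic. Then $\psi$ is a diffeomorphism off the boundary. Take a large circle in $\R^2$ that lies, with its exterior, in the domain of $\psi$. Its image bounds a smooth disc. Hence the restriction of $\psi$ to the exterior extends to a diffeomorphism from $\R^2$ onto the interior of the domain of $h$. If there is a branch point, we choose the extension holomorphic near its preimage.

Composing with $h$, we get a smooth map on all of $Y$, again called $H$. It is unchanged near $D$ and equals $H_0$ on $\{\rho\ge R\}$ for some $R\ge R_0$. Moreover $JH>0$ outside a finite set $Z\subset\{\rho<R\}$, which consists of the special points and possibly one branch point. As $H$ is analytic near $Z$, there are $\delta>0$ and an integer $\ell\ge2$ such that
\begin{equation}\label{loj}
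JH\ge\delta\operatorname{dist}(\cdot,z)^\ell\quad\text{and}\quad|H-H(z)|\ge\delta\operatorname{dist}(\cdot,z)^\ell\quad\text{near each }z\in Z.
\end{equation}

\smallskip
\emph{Step 4: approximation.} The maps $H$ and $H_0$ agree to first order along $D$. So $H=H_0+eB$, with $B$ smooth and zero on $\{\rho\ge R\}$. By the Weierstrass theorem and Hermite interpolation in $\R^4$, there is $B_1\in\cA^2$ arbitrarily close to $B$ in $C^{\ell+1}$ on $\{\rho\le R+3\}$, with the same $(\ell+1)$-jets at $Z$. The polynomial $\chi=\prod_{z\in Z}(\rho-\rho(z))^{\ell+2}$ is positive and non-decreasing for $\rho\ge R$. Put
\begin{gather*}
G=G_0+eB_1+\chi\Big(\frac{\rho}{R+2}\Big)^{\nu}V,\qquad \kappa=\kappa_0+\chi\Big(\frac{\rho}{R+1/2}\Big)^{\nu'},\\
F=G+\kappa en\in\cB^2.
\end{gather*}
We first choose $B_1$ close enough to $B$, then $\nu$ large, and then $\nu'\ge2\mu$ large. Note that $F=\Gamma_i$ on $D_i$, and that $\rho\kappa'\ge2\mu\kappa$ for $\rho\ge R$. We check the sign of $JF$ in three regions.

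On $\{\rho\le R\}$ we have $F=H+eB_2$, where $B_2$ is as small as we wish in $C^{\ell+1}$ and has zero $(\ell+1)$-jets at $Z$. By \eqref{chart}, $|JF-JH|\le C(|B_2|+|dB_2|)$ for a fixed $C$. So \eqref{loj} and compactness give $JF>0$ off $Z$. They also give $|F-H|<|H-H(z)|$ in a punctured neighbourhood of each $z\in Z$.

On $\{R\le\rho\le R+1\}$ the difference $G-G_0$ is $e$ times a $C^1$-small map. Control is defined by strict inequalities, so $\rho^{L_0}$ still controls $G$. Since $\kappa\ge\kappa_0$, Lemma \ref{dominate} gives $JF>0$.

On $D\cap\{\rho\ge R+1\}$ we have $P_G=P_{G_0}>0$. By \eqref{PQ} we also have $Q_G>0$ there: for $\rho\le R+3$ because $B_1$ is small, and for $\rho\ge R+3$ because $\nu$ is large. Hence some $\rho^L$ controls $G$ on $\{\rho\ge R+1\}$. For large $\nu'$ we have $\kappa\ge4\rho^{3L}$ on this set, and Lemma \ref{dominate} again gives $JF>0$.

For large $\nu'$, Lemma \ref{ends} shows that $F$ is proper on $Y$. By Lemma \ref{sector} it defines a membrane on $\Delta_k$, and its widths at the vertices are $2\pi d_i$. The inequality $|F-H|<|H-H(z)|$ shows that $F$ and $H$ have the same sectors at the special points, and the same value and local degree at a branch point. So $N_F=N_h$ by Lemma \ref{collar}. Finally, $F$ is proper on $Y$ and $\R^2=Y\setminus D$ is dense, so $S_F=F(D)=\bigcup_i\gamma_i(\R)$.
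\end{proof}

The lower bound for the Jacobian determinant in our theorems comes from the following observation.

\begin{lemma}\label{one}
If $F$ is a polynomial map with $JF>0$, there is a polynomial map $\Phi$, which is a diffeomorphism of $\R^2$, such that $J(F\circ\Phi)\ge1$.
\end{lemma}

\begin{proof}
After a rotation, $JF$ contains the monomial $y^{\deg JF}$. It is then bounded away from zero on a set $|y|\ge C(1+|x|)$. On the remaining set, its minimum for fixed $x$ is a positive continuous semialgebraic function of $x$. Hence $JF\ge\delta(1+x^2)^{-L}$ everywhere, for some $\delta>0$ and some integer $L\ge0$. Take $\Phi=(x,(1+x^2)^Ly/\delta)$.
\end{proof}

Composition with $\Phi$ changes neither $S_F$ nor $N_F$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

By Proposition \ref{necessity}, it remains to construct $F$ from given curves $\gamma_1,\dots,\gamma_k$. Adding the curve $\gamma_1(u^2)$ if necessary, whose index is zero, we may suppose that $k$ is odd. We may also suppose that the curves are normal. To achieve this, rotate the target so that no second component is constant, and apply $(w_1,w_2)\mapsto(w_1+w_2^{2j},w_2)$ with $j$ large. This polynomial automorphism has Jacobian determinant $1$ and preserves the jumps of the indices.

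By Theorem \ref{realization}, formula \eqref{count} and Lemma \ref{one}, it suffices to build an unbranched balanced membrane with these edges whose interior covers $\R^2$.

\smallskip
\emph{One disc for each edge.} For each $\gamma_i$ choose a finite set of parameters, called \emph{breaks}, containing the zeros of the derivative of its first component. Both copies of $\gamma_i$ use the same breaks. We take enough of them to assign a break to each of the $2k$ edges in such a way that the $2k$ image points are distinct.

The breaks divide an edge into pieces, each of which is a graph over an interval of the horizontal axis. Extend each piece by horizontal rays to a graph over the whole axis, and take the closed region on its left. At a break with image $w$, the region of the following piece has an added ray arriving at $w$, and the region of the preceding piece has an added ray leaving $w$. Join these two rays by a \emph{fan}: an angular region of infinite radius in the universal cover of $\R^2\setminus\{w\}$, turning counterclockwise from the first ray to the second. Its angle can be increased by any multiple of $2\pi$. After adding $\infty$, the regions and fans form an unbranched membrane having the given curve as its only edge.

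\smallskip
\emph{Joining the discs.} From the $2k$ assigned points draw pairwise disjoint simple polygonal paths to infinity, each with finitely many sides, reaching infinity in the counterclockwise order $\gamma_1,\dots,\gamma_k,\gamma_1,\dots,\gamma_k$. Slit a copy of $\R^2$ along these paths. If the angles of the fans are large, each path lifts to the interior of the fan at the corresponding break. Cut the disc of that edge along the lift, and paste its two parts to the two lips of the slit, so that the map is a local homeomorphism across the seams.

We have attached discs to a disc along boundary arcs, so the result is a disc. It is an unbranched membrane with the $2k$ edges in the required order. At a break of order $a$, the choice of the fan lets the width take every sufficiently large value congruent to $a\pi$ modulo $2\pi$. We make it $ma\pi$ on both copies, for one large odd $m$. All other sectors along the edges are minimal. A fan of angle greater than $2\pi$ covers the plane except its centre. There are fans with different centres, so the interior covers $\R^2$.

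\smallskip
\emph{Adjusting the vertices.} Since the edges are normal, the widths at the vertices are multiples of $2\pi$. Choose positive integers $d_i$ satisfying \eqref{admissible}, with $2\pi d_i$ at least as large as both widths following $\gamma_i$.

The width at a single vertex can be increased by $2\pi$ as follows. On the preceding edge take a regular parameter close to the vertex and not used before on either copy. Inside the sector of the vertex, join this boundary point to the vertex by a semialgebraic arc, otherwise interior, along which $|h|$ is strictly increasing. Its image is a simple path to infinity. Cut the disc along the arc and insert a plane slit along the image. This adds $2\pi$ to the width at the vertex and creates one parameter of type (C). No other sector changes.

After finitely many insertions the membrane is balanced, and the theorem follows. \qed

\section{Proof of Theorem \ref{images}}\label{sec:images}

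Here we cannot insert whole planes, since they would cover $K$. We use a thin collar instead, and close it with one extra edge.

\begin{lemma}\label{curve}
Let $\sigma_0:\R\to\R^2$ be smooth, with $\sigma_0(u)=(|u|,0)$ for $|u|\ge u_0>0$, and let $\epsilon>0$. There is a normal polynomial curve $\sigma$ which is $\epsilon$-close to $\sigma_0$ in $C^1$ on $[-u_0,u_0]$, and whose velocity makes an angle less than $\epsilon$ with that of $\sigma_0$ for $|u|\ge u_0$.
\end{lemma}

\begin{proof}
Approximate $\sigma_0$ in $C^1$ on $[-u_0-2,u_0+2]$ by a polynomial curve, and add $\big((u/(u_0+1))^{2j},0\big)$ with $j$ large. The added term is $C^1$-small on $[-u_0,u_0]$. Its velocity has the direction of $\sigma_0'$ for $|u|\ge u_0$, and dominates for $|u|\ge u_0+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{images}]
Necessity was shown in Proposition \ref{necessity}. For sufficiency we may suppose that $K\ne\emptyset$ and, as in Section \ref{sec:main}, that the given curves are normal. We give them their minimal sectors.

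For each of the finitely many isolated points $w$ of $K$, add a normal curve through $w$ contained in $U\cup\{w\}$. Such a curve is obtained from Lemma \ref{curve} and a small translation, because $U\cup\{w\}$ is open and connected with compact complement. Give it a sector of width $3a\pi$ at one parameter over $w$, of order $a$, and minimal sectors elsewhere. Repeating a curve if necessary, we have curves $\gamma_1,\dots,\gamma_{k-1}$ with $k\ge3$ odd. The interiors of their sectors map into $U$, and they cover the germ of $U$ at every point of $K$. Put $d_1=\dots=d_{k-1}=2$ and $d_k=2k$, so that \eqref{admissible} holds.

\smallskip
\emph{A collar.} For $i\le k-2$, connect the end of $\gamma_i$ to the beginning of $\gamma_{i+1}$ by a sector at $\infty$ of width $2\pi d_i$. After $\gamma_{k-1}$ put a sector of width $2\pi d_{k-1}+\pi$, and before $\gamma_1$ one of width $2\pi d_k+\pi$. Take also the chosen sectors at the finitely many parameters that are singular or have a non-minimal sector. Join all these by thin one-sided normal neighbourhoods of the remaining compact immersed arcs of the curves. This gives a collar of the chain $\gamma_1,\dots,\gamma_{k-1}$. After shrinking, its interior maps into $U$ by a local diffeomorphism.

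Inside the collar choose a smooth simple path from the last apex to the first. Let it begin and end along the lifts of the positive horizontal axis that cut off the widths $2\pi d_{k-1}$ and $2\pi d_k$. This \emph{free edge} and the chain bound a disc.

The sector of width $4\pi$ after $\gamma_1$ covers a neighbourhood of infinity. By compactness of $K$, the part of the disc near a compact portion of the curves covers all points of $U$ close to $K$. These parts stay away from the free edge, and the points of $U$ that they miss lie in a compact set $C\subset U$.

\smallskip
\emph{Covering the rest.} Cover $C$ by finitely many open round discs with closures in $U$. Since $U$ is connected, each can be reached by an immersed path in $U$ that leaves the free edge transversally to the right and arrives transversally from outside. Attach a thin band along this path and a copy of the closed round disc at its end, and smooth the corners. We still have a disc, and now the image of its interior is exactly $U$.

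The free edge is an immersed curve $\sigma_0$ in $U$, unchanged near its ends. Extend the surface slightly beyond it, still over $U$. Parametrize $\sigma_0$ as in Lemma \ref{curve}, with $u_0$ large, and let $\gamma_k$ be the polynomial curve given by that lemma. For small $\epsilon$ it lifts to a simple path in the extended surface. Its compact part is close to the free edge, and its two tails stay in the end sectors, which were made wider by $\pi$ for this purpose. Replacing the free edge by this lift keeps $C$ covered. We obtain an unbranched membrane with edges $\gamma_1,\dots,\gamma_k$ and widths $2\pi d_1,\dots,2\pi d_k$, whose interior has image $U$.

\smallskip
\emph{The polynomial map.} Choose a value $w_0$ with at least two interior preimages; the sector of width $4\pi$ provides one. Take the double cover of the disc branched at one of these preimages. This is a balanced membrane $h$, with parameters of types (A) and (B) only, and $N_h(w_0)\ge4$.

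Theorem \ref{realization} gives a polynomial map $F_0$ with image $U$ and a single critical point $z_0$. The fibre $F_0^{-1}(w_0)$ contains $z_0$ and at least two other points. If $z_1$ is one of them, then $F_0(\R^2\setminus\{z_0,z_1\})=U$.

Pinchuk's map is a polynomial map with positive Jacobian determinant whose image is the complement of exactly two points \cite{Ca}. Composing it with an orientation preserving affine map, we get such a map $\Pi$ with image $\R^2\setminus\{z_0,z_1\}$. Then $F_0\circ\Pi$ has positive Jacobian determinant and image $U$. Lemma \ref{one} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For a finite set, take the empty family of curves. For a convex polygon, take the lines through its sides, oriented so that the polygon is on their right.

Suppose that the closed region $K$ bounded by a simple polygon has a reflex vertex and satisfies the conditions of Theorem \ref{images}. Take a side ending at that vertex. By (2), one of the curves runs along part of this side, so its image lies in the line containing the side. It cannot turn back at a point of the closed side, because its left side there would meet the interior of $K$. Since it tends to infinity in both directions, it passes beyond both endpoints of the side. Beyond the reflex vertex it enters the interior of $K$, which contradicts (1).
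\end{proof}

\appendix

\section{Proof of Lemma \ref{field}}

Put
$$m_+=d_k-(d_1+\dots+d_{k-1})+(k-5)/2,$$
which is a non-negative integer by \eqref{admissible}. Let $\alpha(s)$ be a polynomial whose roots are real and simple, and consist of $1,\dots,k$, of $2d_i-2$ points in $(i,i+1)$ for each $i<k$, and of $m_+$ points in $(k,\infty)$. The signs of $\alpha'(i)$ alternate, so we can choose the sign of $\alpha$ to have $\varepsilon_i\alpha'(i)<0$ for all $i$. Define
$$\beta=-\alpha-\alpha',\qquad n=\big((c+\eta)\alpha(s),\ (c-\eta)\beta(s)\big).$$
Then (1) holds with $\beta_i=|\alpha'(i)|$.

To prove (2), let $W=\alpha\beta'-\alpha'\beta=\alpha'^2-\alpha\alpha''$. We have $W=\alpha^2\sum_j(s-s_j)^{-2}$, where the $s_j$ are the roots of $\alpha$. So $W$ is positive on $\R$ and has degree $2\deg\alpha-2$. Put $z=|c^2-\eta^2|$, so that $z^2=\rho^2-4g^2$. From
$$\{s,\eta\}=2\eta,\qquad\{c,s\}=2c,\qquad\{c,\eta\}=2g'$$
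the Leibniz rule gives
\begin{align*}
\Theta&=4z^2W-8\rho\,g'\alpha\beta,\\
Jn&=2\rho W-4(g\alpha\beta)',\\
[n,\{e,n\}]&=-4\eta\,g'\alpha\beta-2\eta(c^2-\eta^2)W-16f^2s^2f'\alpha\beta.
\end{align*}
Since $k$ is odd, $g'\alpha\beta$ and $(g\alpha\beta)'$ have positive even degree and negative leading coefficient. Fix $s_0$ such that both are less than $-1$ for $|s|\ge s_0$. Then $Jn>0$ for $|s|\ge s_0$, and also for $|s|\le s_0$ when $\rho$ is large.

Let $M=1+zW+|g'\alpha\beta|$. We claim that for large $\rho$ and some constant $C$,
\begin{equation}\label{claim}
\Theta\ge\rho\qquad\text{and}\qquad M\le C\,\Theta/\rho.
\end{equation}
For $|s|\le s_0$ we have $z\sim\rho$ and $\Theta/\rho\sim4\rho W$ uniformly, so \eqref{claim} holds. For $|s|\ge s_0$ we have
$$\Theta/\rho=4z^2W/\rho+8|g'\alpha\beta|\ge8,$$
and it remains to bound $zW$. If $z\ge\rho/2$, then $zW\le2z^2W/\rho$. If $z<\rho/2$, then $4g^2>3\rho^2/4$, so $zW\le2|g|W$. This is at most a constant times $|g'\alpha\beta|$, by comparison of degrees. The claim is proved.

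As $\eta\le e$, $f^2\le e$ and $\deg(s^2f')=\deg g'$, the third formula gives $|[n,\{e,n\}]|\le C'eM$. Therefore, for large $\rho$,
$$J(en)=e^2Jn+e\,[n,\{e,n\}]\ge-CC'e^2\Theta/\rho,$$
which proves (2).

Finally, $\Theta>0$ means that $n\ne0$ and that $\arg n$ is strictly increasing along the arcs of Subsection \ref{arcs}. The vector $n$ is vertical at both ends of an arc. So the increment of its argument is $\pi(j+1)$, where $j$ is the number of zeros of $(c+\eta)\alpha(s)$ inside the arc. On an $i$th arc with $i<k$ we have $j=2d_i-2$. On a $k$th arc there are $m_+$ zeros in the first stage, $\deg\alpha$ zeros in the second, one zero where $c=-\eta$, and none in the last stage. Hence
$$j=m_++\Big(k+\sum_{i<k}(2d_i-2)+m_+\Big)+1=2d_k-2.$$
This proves (3). \qed

\end{document}
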